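\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\RR}{{\cal R}}
\newcommand{\MM}{{\cal M}}
\newcommand{\EE}{{\cal E}}
\newcommand{\AAA}{{\cal A}}
\newcommand{\Sp}{{\sf S}}
\newcommand{\str}{{\rm str}\,}
\newcommand{\Cl}{C_{\rm local}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{center}
{\Large\bf Logarithmic Corrections to Non-extremal Black Hole Entropy in Ten Dimensional Type II String Theories}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\centerline{\bf Abstract}
\medskip

In ten dimensions the logarithmic correction to the entropy of a non-extremal black hole depends on a heat kernel coefficient with ten derivatives. We compute this coefficient in type IIA and type IIB supergravity on an arbitrary Ricci-flat background. Its integral is topological, equal to $-\chi/24$ and $\chi/6$ respectively, where $\chi$ is the Euler number. The type IIA result also holds in the presence of D0-brane charge. We then include the zero modes of the form fields and their ghosts. For a black hole of size $a$ with spherical horizon, the corrections to the microcanonical entropy are $-\frac{253}{12}\ln a$ in type IIA and $-\frac{44}{3}\ln a$ in type IIB, independently of the spins and the charge. We also give the corrections in maximal supergravity in all dimensions from six to eleven.

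\tableofcontents

\section{Introduction and summary}\label{sintro}

The entropy of a large black hole contains a term proportional to the logarithm of its size. The coefficient is fixed by the massless fields, so any microscopic description of the black hole has to reproduce it. For asymptotically flat non-extremal black holes in $D$ dimensions, Sen \cite{sen}, building on \cite{early}, found
\be\label{esen}
S_{\rm mc}=S_{\rm BH}+\ln a\left(\Cl-\frac{D-4}{2}-\frac{D-2}{2}N_C-\frac{D-4}{2}n_V\right).
\ee
Here $e^{S_{\rm mc}}$ is the number of states per unit mass at fixed charges and fixed Cartan components of the angular momentum. The horizon area scales as $a^{D-2}$, $N_C=[(D-1)/2]$, and $n_V$ is the number of vector fields. The quantity $\Cl$ is the integral of a heat kernel coefficient with $D$ derivatives. It vanishes for odd $D$ and was evaluated in \cite{sen} for $D=4$.

Since then $\Cl$ has been found in many four dimensional supergravities, for example in \cite{charles,castro}. In six dimensions the coefficient is known for pure gravity \cite{bastianelli}, and the corresponding correction for the Schwarzschild black hole appears in \cite{ageev}. We know of no evaluation for an asymptotically flat black hole in eight or ten dimensions. There are two obstacles to applying \eqref{esen} to the ten dimensional superstring. One needs a ten derivative heat kernel coefficient for fields of spin up to two, and one needs to include form fields, which are absent from \eqref{esen}.

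Some facts about the heat kernel of maximal supergravity are known. The terms with fewer than eight derivatives cancel on Ricci-flat backgrounds \cite{ft,hoover}. The eight derivative term gives the $R^4$ coupling \cite{ggv}, and has recently been studied on Ricci-flat circle bundles in \cite{hilw}. At ten derivatives the closest work is by Liu, Minasian, Savelli and Schachner \cite{lmss}, who were motivated by the coupling of the dilaton to the Euler density found in \cite{sennew}. They showed that on a Calabi-Yau fivefold the type IIA heat trace is an index, equal to $-\chi/24$. Their argument uses the complex structure and leaves undetermined the terms that vanish on such manifolds. It therefore does not apply to a non-extremal black hole. Whether the ten dimensional density is topological on more general backgrounds is also raised in \cite{kt}.

In this paper we remove both obstacles. Our results are as follows.
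\begin{enumerate}
\item On every Ricci-flat ten dimensional manifold, the ten derivative heat kernel coefficient of each type II supergravity is a multiple of the Euler density plus a total derivative. For a Euclidean black hole $\MM$ this gives
\be\label{emain}
\Cl^{\rm IIA}=-\frac{1}{24}\,\chi(\MM),\qquad \Cl^{\rm IIB}=\frac16\,\chi(\MM).
\ee
The first equation also holds for solutions with a non-trivial dilaton and Ramond-Ramond one-form. Thus \eqref{emain} covers the Myers-Perry black holes \cite{mp} with four independent spins and, in type IIA, arbitrary D0-brane charge. All of these have $\chi(\MM)=2$.

\item For a spherical horizon, and $n_p$ gauge fields of degree $p$ with $1\le p\le D-3$, eq.~\eqref{esen} is replaced by
\be\label{egen}
S=S_{\rm BH}+\ln a\left(\Cl+\sum_{p}n_p\,\zeta_p-\frac{D-4}{2}-\frac{D-2}{2}\,N\right),\qquad
\zeta_p=(-1)^p\left(\frac D2-1-p\right).
\ee
Here $N=N_C$ gives $S_{\rm mc}$. The choice $N=0$ gives the entropy $S_{\rm mixed}$ of all states regardless of angular momentum, and $N=(D-1)(D-2)/2$ gives the entropy of rotational singlets. The new terms are those with $p\ge2$. They follow from the known rules for zero modes of forms and their ghosts \cite{bgms,dmw}.

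\item In ten dimensions these results combine to give
\be\label{eten}
S^{\rm IIA}_{\rm mc}=S_{\rm BH}-\frac{253}{12}\ln a,\qquad
S^{\rm IIB}_{\rm mc}=S_{\rm BH}-\frac{44}{3}\ln a .
\ee
Table \ref{t1} lists the results in other dimensions.
\end{enumerate}

\begin{table}[t]
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|c|c|c|c|}\hline
$D$ & theory & $\Cl$ & $\sum_p n_p\zeta_p$ & $S_{\rm mixed}$ & $S_{\rm mc}$\\ \hline\hline
11 & M-theory & $0$ & $-3/2$ & $-5$ & $-55/2$\\
10 & type IIA & $-1/12$ & $-2$ & $-61/12$ & $-253/12$\\
10 & type IIB & $1/3$ & $4$ & $4/3$ & $-44/3$\\
9 & M-theory on $T^2$ & $0$ & $-5$ & $-15/2$ & $-43/2$\\
8 & M-theory on $T^3$ & $363/20$ & $-9$ & $143/20$ & $-37/20$\\
7 & M-theory on $T^4$ & $0$ & $-25/2$ & $-14$ & $-43/2$\\
6 & M-theory on $T^5$ & $0$ & $-14$ & $-15$ & $-19$\\
6 & heterotic on $T^4$ & $0$ & $-24$ & $-25$ & $-29$\\
6 & type IIB on $K3$ & $6$ & $0$ & $5$ & $1$\\ \hline
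\end{tabular}
\end{center}
\caption{\small The last two columns give the coefficient of $\ln a$ in the entropy of a neutral black hole with spherical horizon, at a generic point of moduli space. The entries hold for any spin, except in $D=8$ where they refer to zero spin. The type IIA entries also hold for any D0-brane charge.}\label{t1}
\end{table}

Eq.~\eqref{emain} is a statement in differential geometry and is derived below. To pass from it to the entropy we use the Euclidean prescription of \cite{sen}, together with the assumptions made there. In particular, we assume that the translations are the only normalizable zero modes of the graviton and the gravitino, and that the thermodynamic Hessian is non-degenerate. All dimensionless ratios and asymptotic moduli are held fixed as $a\to\infty$, so the results do not cover the extremal limit. We absorb into $S_{\rm BH}$ the positive powers of $a$ generated by local higher derivative terms, and we drop terms that remain bounded.

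We compute the partition function in \S\ref{sgrand}. The main tool is eq.~\eqref{ekey}, which carries the power counting of the local index theorem one order further. In \S\ref{sentropy} we obtain the entropies, and in \S\ref{scompare} we test the results against earlier computations. Two steps of the derivation are given in appendices \ref{sa} and \ref{sb}.

\section{Grand canonical partition function}\label{sgrand}

\subsection{General framework}\label{sframe}

We first recall the prescription of \cite{sen}. The Euclidean black hole $\MM$ is placed in a box of size $L$. Its size is varied by scaling the metric by $\lambda^2$ and the vector potentials by $\lambda$, with the scalars fixed. The surrounding thermal gas is removed by dividing by the partition function of a similar black hole of fixed size, in a box with the same $L/a$. The eigenvalues of the kinetic operators scale as $a^{-2}$, and the non-zero modes contribute
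\be\label{enz}
\ln Z_{\rm nz}=(\Cl-N_{\rm zm})\ln a,\qquad \Cl=\int_\MM K_0(x).
\ee
Here $K_0$ is the coefficient of $s^0$ in the expansion of the diagonal heat kernel at small proper time $s$, and $N_{\rm zm}$ is the number of zero modes. In both quantities an operator which enters $Z$ as $\det^{-w/2}$ is counted with weight $w$. We take the angular velocities and electric potentials to be imaginary, so that the Euclidean solution is real, and continue them at the end.

We use an orthonormal frame, with $R_{abcd}=\delta_{ac}\delta_{bd}-\delta_{ad}\delta_{bc}$ on the unit sphere. A capital index $A$ stands for a pair $(ab)$ with $a<b$. The rotation generators are $(T_{(ab)})_{ij}=\delta_{ai}\delta_{bj}-\delta_{aj}\delta_{bi}$, and $[T_A,T_B]=f_{ABC}T_C$. We write an antisymmetric matrix as $X=X_AT_A$, and set $X\cdot Y=X_AY_A$ and $|X|^2=X\cdot X$. The Riemann tensor is a symmetric matrix $\RR_{AB}$. If $J_A$ represents $T_A$ on some field, then $[\nabla_a,\nabla_b]=\RR_{(ab)B}J_B$.

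On a Ricci-flat manifold we have
\begin{align}
&\RR_{AA}=0,\qquad \RR_{AB}T_AT_B=0,\qquad \RR_{AB}T_AXT_B=-\RR X,\qquad
\RR_{AB}[T_A,[T_B,X]]=2\RR X,\label{eid1}\\
&\nabla^2\RR=-2(\RR^2+\RR^\#),\qquad \RR^\#_{AB}\equiv\tfrac12 f_{ACD}f_{BEF}\RR_{CE}\RR_{DF}.\label{eid2}
\end{align}
The first two equations in \eqref{eid1} express the vanishing of the Ricci tensor. The third is the cyclic identity $R_{ijkl}X_{jk}=-\frac12R_{iljk}X_{jk}$, and the fourth follows from the second and third. Eq.~\eqref{eid2} follows from the differential Bianchi identity. It is the static case of Hamilton's equation for the curvature operator, in the normalization of \cite{bw}.

Suppose that the metric is Ricci-flat and all other background fields are trivial. In the usual covariant gauges every kinetic operator then takes the form \cite{cd}
\be\label{elap}
\Delta=-\nabla^2-\RR_{AB}J_AJ_B .
\ee
This is the Hodge Laplacian on forms and the Lichnerowicz operator on symmetric tensors. On spinors and vector-spinors it is the square of the Dirac operator. A theory is therefore specified by a linear combination $W$ of representations, with the weights $w$ as coefficients. We write ``str'' for the weighted trace over $W$.

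Let $V$ and $\Sp$ be the vector and Dirac spinor representations. Including ghosts, the graviton contributes ${\rm Sym}^2V-2V$, a Majorana spinor contributes $-\frac12\Sp$, and a Majorana gravitino contributes $-\frac12(V-3)\Sp$. A $p$-form contributes
\be\label{ewp}
W_p=\sum_{j=0}^p(-1)^j(j+1)\,\Lambda^{p-j}V .
\ee
We need only the modulus of $Z$, so a chiral fermion or a self-dual form has half the weight of its non-chiral counterpart. Since ${\rm Sym}^2V-2V+W_2+W_0=(V-2)^2$, the type II theories correspond to
\be\label{ewii}
\begin{aligned}
W_{\rm IIA}&=(V-2)^2-\tfrac12(V-2)\Sp+W_1+W_3,\\
W_{\rm IIB}&=(V-2)^2-\tfrac12(V-2)\Sp+W_0+W_2+\tfrac12W_4 .
\end{aligned}
\ee

\subsection{Heat kernel}\label{sheat}

We shall find the first two non-vanishing orders of the heat kernel for any $W$ whose character vanishes at the identity. To treat charged black holes at the same time, we allow for a Killing vector.

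Consider a Ricci-flat manifold of dimension $n$ with a Killing vector $\xi$, which may be zero, and let $m_{ab}=\nabla_a\xi_b$. The Lie derivative ${\cal L}_\xi=\xi^a\nabla_a+m_AJ_A$ commutes with $\Delta$. Let $K(x;s,\theta)$ be the weighted trace of the kernel of $e^{\theta{\cal L}_\xi}e^{-s\Delta}$ at coincident points. Suppose that the character of $W$ has the expansion
\be\label{echar}
\str e^{X_AJ_A}=P(X)+P'(X)+O(X^{2k+4}),
\ee
where $P$ and $P'$ are homogeneous of degrees $2k$ and $2k+2$. For a polynomial $F(X)$ define
\be\label{eavg}
\la F\ra=\exp\left(s\,\RR_{AB}\p_A\p_B\right)F(X)\Big|_{X=\theta m},\qquad \p_A=\frac{\p}{\p X_A}.
\ee
This is a formal Gaussian average with mean $\theta m$ and covariance $2s\RR$. We shall show that, as $s\to0$ with $\theta/\sqrt s$ fixed,
\be\label{ekey}
(4\pi s)^{n/2}K(x;s,\theta)=\left(1+\frac{s}{12}\nabla^2\right)
\left[e^{-\theta^2|\xi|^2/4s}\Big\la P+P'+\frac{|X|^2}{12}P\Big\ra\right]+O(s^{k+3/2}).
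\ee
The leading term, containing $\la P\ra$, is of the kind familiar from local index theory \cite{bgv}. It is the next order that we need. The derivation has four steps.

\begin{enumerate}
\item A product of generators differs from its symmetrization by shorter products. The traces of symmetrized products are the Taylor coefficients of \eqref{echar}. By induction on $l$,
\be\label{eword}
\str(J_{A_1}\cdots J_{A_l})=\begin{cases}0 & l<2k,\\ \p_{A_1}\cdots\p_{A_{2k}}P & l=2k.\end{cases}
\ee
In particular the ordering does not matter in a product of $2k$ generators.

\item Following Bismut \cite{bismut}, we put $\theta=su$ and absorb $\xi$ into the connection. With $\hat\nabla=\nabla+\frac u2\xi$ we have $-\Delta+u{\cal L}_\xi=\hat\nabla^2+E$. The potential $E$ and the curvature $\Omega$ of $\hat\nabla$ are
\be
E=\RR_{AB}J_AJ_B+u\,m_AJ_A-\tfrac14u^2|\xi|^2,\qquad \Omega_A=\RR_{AB}J_B+u\,m_A .
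\ee
On a Ricci-flat manifold $\nabla^2\xi=0$, so $\nabla^2|\xi|^2=4|m|^2$. The two-form $m$ is closed and co-closed, so $\nabla^2m=-2\RR m$ by \eqref{eid1}. Using \eqref{eid2} and $\Omega_{ab}\Omega_{ab}=2\Omega_A\Omega_A$ we get
\be\label{ecomb}
\nabla^2E+\Omega_{ab}\Omega_{ab}=-2\RR^\#_{AB}J_AJ_B+2u\,(\RR m)_AJ_A+u^2|m|^2 .
\ee

\item The coefficient of $s^j$ in $(4\pi s)^{n/2}K$ is the trace of a universal polynomial of dimension $2j$ in $E$, $\Omega$, the Riemann tensor and their derivatives \cite{vas}. Put $s=\eps^2$, $u=v/\eps$ and $\hat J=\eps J$. Written in terms of $v$ and $\hat J$, the combinations $sE$ and $\eps\Omega$ contain no explicit $\eps$. A monomial in the expansion therefore carries an explicit factor $\eps^\nu$, with
\be
\nu=\#(\text{derivatives})+\#(\Omega)+2\,\#(\text{explicit Riemann tensors}).
\ee
By \eqref{eword} the trace of any product of the $\hat J$ is $O(\eps^{2k})$. Hence only $\nu\le2$ matters to the accuracy of \eqref{ekey}.

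The terms with $\nu=0$ sum to $e^{sE}$. No scalar can be formed with $\nu=1$. For $\nu=2$, a term with an explicit Riemann tensor contains the scalar curvature and vanishes. The other terms with $\nu=2$ have either two derivatives or two factors of $\Omega$. In these only products of exactly $2k$ generators contribute, so we may treat all factors as commuting. In the commuting case, adding a constant to $E$ multiplies the kernel by an exponential, so all the undifferentiated factors of $E$ sum to $e^{sE}$. The remaining coefficients are read off from the standard terms of order $s^2$ and $s^3$ \cite{vas}. Thus, to the required order,
\begin{align}
(4\pi s)^{n/2}K&=\str\, e^{sE}\left(1+\frac{s^2}{6}\nabla^2E+\frac{s^3}{12}\nabla_aE\nabla_aE+\frac{s^2}{12}\Omega_{ab}\Omega_{ab}\right)\nonumber\\
&=\left(1+\frac s{12}\nabla^2\right)\str e^{sE}+\frac{s^2}{12}\,\str\, e^{sE}\left(\nabla^2E+\Omega_{ab}\Omega_{ab}\right).\label{estep3}
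\end{align}

\item In the last term of \eqref{estep3}, eq.~\eqref{eword} allows us to replace each $J_A$ by $\p_A$ acting on $P$. By \eqref{ecomb} this term equals
\be\label{epart1}
e^{-\theta^2|\xi|^2/4s}\Big\la-\frac{s^2}{6}\RR^\#_{AB}\p_A\p_BP+\frac{s\theta}{6}(\RR m)\cdot\p P+\frac{\theta^2}{12}|m|^2P\Big\ra .
\ee
In $\str e^{sE}$ the ordering does matter. We show in appendix \ref{sa} that
\be\label{epart2}
\str e^{sE}=e^{-\theta^2|\xi|^2/4s}\Big\la P+P'+\frac{s^2}{6}\RR^\#_{AB}\p_A\p_BP+\frac s6(\RR X)\cdot\p P\Big\ra+O(\eps^{2k+3}).
\ee
The terms containing $\RR^\#$ cancel between \eqref{epart1} and \eqref{epart2}. Now \eqref{eavg} implies $\la X_AF\ra=\theta m_A\la F\ra+2s\RR_{AB}\la\p_BF\ra$. Applying this twice and using $\RR_{AA}=0$ gives
\be\label{eibp}
\la|X|^2P\ra=\big\la\theta^2|m|^2P+2s\theta\,(\RR m)\cdot\p P+2s\,(\RR X)\cdot\p P\big\ra .
\ee
The three remaining correction terms in \eqref{epart1} and \eqref{epart2} are one twelfth of \eqref{eibp}. This establishes \eqref{ekey}.
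\end{enumerate}

\subsection{Non-zero modes: neutral black holes}\label{sneutral}

We now compute the characters of \eqref{ewii}, using the same symbol for a representation and its character. Let the eigenvalues of $X$ be $\pm ix_1,\dots,\pm ix_5$, and define
\be
y_i=2-2\cos x_i,\qquad \rho_j=\sum_ix_i^{2j},
\ee
so that $\rho_1=|X|^2$. We write $e_j(y)$ and $e_j(x^2)$ for the elementary symmetric polynomials in the $y_i$ and in the $x_i^2$. Then $V-2=8-e_1(y)$ and $\Sp=32\prod_i\cos(x_i/2)$. In any dimension \eqref{ewp} gives
\be\label{egf}
\sum_pq^pW_p=\frac{\det(1+q\,e^X)}{(1+q)^2}=\sum_j(-1)^je_j(y)\,q^j(1+q)^{D-2-2j}.
\ee
For $D=10$ we find, with $e_j=e_j(y)$,
\be
\begin{aligned}
W_1+W_3&=64-16e_1+4e_2-e_3,\\
W_0+W_2+\tfrac12W_4&=64-16e_1+4e_2-e_3+\tfrac12e_4,\\
\tfrac1{16}\Sp^2=64\prod_i\left(1-\tfrac14y_i\right)&=64-16e_1+4e_2-e_3+\tfrac14e_4-\tfrac1{16}e_5 .
\end{aligned}
\ee
Therefore
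\be\label{ewfinal}
W=\left(V-2-\tfrac14\Sp\right)^2\mp\tfrac14e_4(y)+\tfrac1{16}e_5(y),
\ee
where the upper sign refers to type IIA and the lower sign to type IIB.

To expand this we use
\be
\begin{aligned}
V-2&=8-\rho_1+\frac{\rho_2}{12}-\frac{\rho_3}{360}+O(X^8),\\
\frac{\Sp}{4}&=8-\rho_1+\frac{\rho_1^2}{16}-\frac{\rho_2}{24}-\frac{\rho_1^3}{384}+\frac{\rho_1\rho_2}{192}-\frac{\rho_3}{360}+O(X^8).
\end{aligned}
\ee
Their difference is
\be\label{eh}
V-2-\tfrac14\Sp=H\left(1-\frac{\rho_1}{24}\right)+O(X^8),\qquad H\equiv\frac{2\rho_2-\rho_1^2}{16}.
\ee
From $y_i=x_i^2-x_i^4/12+\cdots$ we also have
\be\label{eej}
e_j(y)=e_j(x^2)\left(1-\frac{\rho_1}{12}\right)+\frac{j+1}{12}\,e_{j+1}(x^2)+O(X^{2j+4}).
\ee
Thus \eqref{echar} holds with $k=4$, and
\be\label{epp}
P=H^2\mp\tfrac14e_4(x^2),\qquad
P'+\frac{|X|^2}{12}P=\left(\mp\frac5{48}+\frac1{16}\right)e_5(x^2).
\ee
Note that $H$ has dropped out of the second equation.

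We now set $\xi=0$ and $n=10$ in \eqref{ekey}. The term of order $s^0$ is
\be\label{ek0}
K_0=\left(\mp\frac5{48}+\frac1{16}\right)\frac{\la e_5(x^2)\ra}{(4\pi s)^5}+\frac s{12}\,\frac{\nabla^2\la P\ra}{(4\pi s)^5}.
\ee
To identify the first term, consider the combination $\EE=\sum_p(-1)^p\Lambda^pV$. Its character is $\det(1-e^X)=e_5(y)$. By \eqref{ekey} with $k=5$, its coefficient $K_0$ is $(4\pi s)^{-5}\la e_5(x^2)\ra$. By the local Gauss-Bonnet theorem \cite{patodi}, this is the Euler density. The same argument applies to $e_{D/2}(x^2)$ in any even dimension $D$.

The second term in \eqref{ek0} is the Laplacian of a quantity quartic in the curvature. It has no flux at infinity, since the curvature falls off as $r^{-9}$. The boundary term in the Gauss-Bonnet formula also vanishes at infinity. The part of it that contains the curvature decays, and the remaining part is the determinant of the extrinsic curvature, which tends to have a zero eigenvalue along the thermal direction. Hence $\Cl=(\mp\frac5{48}+\frac1{16})\chi(\MM)$, which is \eqref{emain}. For a spherical horizon $\MM=\mathbb R^2\times S^8$ and $\chi(\MM)=2$.

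\subsection{Non-zero modes: black holes with D0-brane charge}\label{scharged}

A type IIA solution supported by the metric, the dilaton and the one-form $\AAA$ lifts to a Ricci-flat metric in eleven dimensions,
\be\label{elift}
ds_{11}^2=ds_\MM^2+e^{2\sigma}(d\psi+\AAA)^2,\qquad \psi\equiv\psi+2\pi .
\ee
Here $\sigma$ is proportional to the dilaton, and $ds^2_\MM$ is conformal to the Einstein frame metric. The type IIA fluctuations are the eleven dimensional fluctuations annihilated by ${\cal L}_\xi$, where $\xi=\p_\psi$.

Since the background is on shell we are free to choose the gauge, and we use the covariant gauge of the eleven dimensional theory. The kinetic operators are then \eqref{elap}, restricted to $\psi$ independent fields. The scaling of \S\ref{sframe} multiplies \eqref{elift} by $\lambda^2$ up to a rescaling of $\psi$, which these fields do not feel. Their eigenvalues therefore scale as $a^{-2}$, and \eqref{enz} applies.

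The eleven dimensional field content is
\be
W_{11}={\rm Sym}^2V-2V+W_3-\tfrac12(V-3)\Sp .
\ee
The groups $SO(11)$ and $SO(10)$ have the same maximal torus, on which $V_{11}=V_{10}+1$. Substituting this gives $W_{11}=W_{\rm IIA}$ as a function of the $x_i$. Hence \eqref{epp} holds with the upper sign.

The projector on invariant fields is $\int\frac{d\theta}{2\pi}e^{\theta{\cal L}_\xi}$, and the fibre has length $2\pi|\xi|$. The heat kernel density on $\MM$ is therefore
\be\label{einv}
K_{\rm inv}(x;s)=|\xi|\int_{-\pi}^{\pi}d\theta\,K(x;s,\theta).
\ee
Since $\xi$ has no zeros, the integrand is suppressed by a Gaussian in $\theta/\sqrt s$. We may thus insert \eqref{ekey} with $n=11$ and integrate term by term, as in the heat kernel proof of the equivariant index theorem \cite{bgv}.

A polynomial of degree $2l$ inside $\la\;\ra$ contributes to \eqref{einv} exactly at order $s^{l-5}$, and the error term vanishes as $s\to0$. So the order $s^0$ comes from two sources. One is $P'+|X|^2P/12=-e_5(x^2)/24$. The other is the $\nabla^2$ term. This is a total derivative on $\MM$, because $|\xi|\nabla^2F=\nabla_\MM\cdot(|\xi|\nabla F)$ for any invariant function $F$. It has no flux at infinity.

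Now consider, in eleven dimensions, the combination
\be\label{ee11}
\EE_{11}=\sum_p(-1)^{p-1}\,p\;\Lambda^pV .
\ee
Its character is the derivative of $\det(1+qe^X)$ at $q=-1$, which is again $e_5(y)$. Applying \eqref{ekey} to it with $k=5$ and comparing, we get
\be
\Cl[W_{11}]=-\frac1{24}\,\Cl[\EE_{11}],
\ee
where both sides refer to invariant fields. In appendix \ref{sb} we show that $\Cl[\EE_{11}]=\chi(\MM)$ for any asymptotically flat $\sigma$ and $\AAA$. This proves the first equation in \eqref{emain} for charged black holes.

\subsection{Zero modes}\label{szero}

The $n_T$ translational zero modes of the metric were treated in \cite{sen}. Together with their contribution to $N_{\rm zm}$, they add $n_T\ln L+\frac12n_T(D-4)\ln a$ to $\ln Z$. We need the corresponding terms for a $p$-form with $2\le p\le D-3$, and we take the horizon to be a sphere.

As for the vector fields, we fix the tangential components of the potential on the wall of the box. The gauge parameters are required to have vanishing tangential components there. By Hodge theory, the zero modes of the Laplacian on $k$-forms then correspond to $H^k(\MM,\p\MM)$. Since $\MM$ is a disk times $S^{D-2}$, this group is non-zero only for $k=2$ and $k=D$. There is thus a single relevant zero mode, a harmonic two-form $\varpi$. For the Schwarzschild solution $\varpi\propto r^{2-D}d\tau\wedge dr$, which remains normalizable as $L\to\infty$. If we fix the integral of $\varpi$ over the disk to be one, its norm scales as
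\be
\Gamma\equiv\int\varpi\wedge*\varpi\propto a^{D-4}.
\ee

Let $\Gamma_k$ be the Gram matrix of an integral basis of harmonic $k$-forms. Up to $a$ independent factors, the zero modes of a compact $p$-form gauge field and its ghosts contribute \cite{dmw}
\be\label{ezm}
Z_{\rm zm}=\prod_{k=0}^p(\det\Gamma_k)^{(-1)^{p-k}/2}.
\ee
The factor with $k=p$ is the volume of the torus of flat potentials. The factor with $k=p-1$ divides by the volume of the torus of gauge parameters that act trivially, and the pattern continues with alternating signs. In our case \eqref{ezm} gives
\be
\ln Z_{\rm zm}=(-1)^p\,\frac{D-4}{2}\,\ln a .
\ee
By \eqref{ewp} the two-form has weight $(-1)^p(p-1)$, and this is its contribution to $N_{\rm zm}$ in \eqref{enz}. The net effect of the zero mode is
\be\label{ezeta}
(-1)^p\left(\frac{D-4}{2}-(p-1)\right)\ln a=\zeta_p\ln a .
\ee
For $D=11$ and $p=3$ this gives $-\frac32\ln a$, the same value that was found for the two-form ghost zero mode on $AdS_4\times S^7$ in \cite{bgms}.

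The counting is topological, so rotation does not change it. Nor does D0-brane charge. The circle bundle \eqref{elift} over $\mathbb R^2\times S^8$ is trivial, so the relevant invariant zero modes are one three-form and one two-form. These are the zero modes of the type IIA two-form and of the ghosts of the type IIA three-form, and both have norms proportional to $a^6$.

Collecting all the terms, we have
\be\label{ez}
\ln Z=\ln Z_{\rm cl}+n_T\ln L+\Big(\Cl+\tfrac12n_T(D-4)+\sum_{p\ge2}n_p\zeta_p\Big)\ln a .
\ee

\section{Black hole entropy in different ensembles}\label{sentropy}

\subsection{Ten dimensions}

The conversion of \eqref{ez} into an entropy proceeds as in \S3 of \cite{sen}. The terms containing $n_T$ cancel against the partition function of the centre of mass. The Gaussian integral over the inverse temperature adds $-\frac12(D-4)\ln a$. Each of the $N$ integrals over rotation parameters adds $-\frac12(D-2)\ln a$. Each integral over an electric potential adds $-\frac12(D-4)\ln a$, which happens to equal $\zeta_1\ln a$. This gives \eqref{egen}.

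For $D=10$ we have $N_C=4$ and $(\zeta_1,\zeta_2,\zeta_3,\zeta_4)=(-3,2,-1,0)$. Type IIA has $n_1=n_2=n_3=1$. Type IIB has $n_2=2$ and a self-dual four-form, which does not contribute since $\zeta_4=0$. With $\chi=2$ the coefficient of $\ln a$ is
\be
\text{IIA}:\ \ -\frac1{12}-2-3-4N,\qquad\qquad \text{IIB}:\ \ \frac13+4-3-4N .
\ee
Setting $N=4$ gives \eqref{eten}. The choices $N=0$ and $N=36$ give the mixed and singlet ensembles.

\subsection{Other dimensions}\label{sother}

M-theory on $T^d$ has $n_1=d(d+1)/2$, $n_2=d$ and $n_3=1$. Its character is $W_{11}$ with the $x_i$ beyond the first $[D/2]$ set to zero. This vanishes to eighth order, so \eqref{ekey} gives $\Cl=0$ for $D=6$. For odd $D$, $\Cl$ vanishes in any theory.

For the remaining entries of table \ref{t1} we need a property of $H$. Since $\rho_2=\frac12{\rm tr}X^4$, eq.~\eqref{eid1} gives $\RR_{AB}\p_A\p_B\,\rho_2=4X\cdot\RR X$ and $\RR_{AB}\p_A\p_B\,\rho_1^2=8X\cdot\RR X$. Hence
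\be\label{eharm}
\RR_{AB}\p_A\p_BH=0 .
\ee
For $\xi=0$ it follows that $\la H\ra=0$. Using \eqref{eibp}, we also get $\la\rho_1H\ra=4s^2(\RR^2)_{AB}\la\p_A\p_BH\ra=0$.

In eight dimensions the leading term of \eqref{ekey} gives, for any neutral black hole,
\be\label{ed8}
\Cl=(4\pi s)^{-4}\int\big\la H^2-\tfrac14e_4(x^2)\big\ra .
\ee
For the Schwarzschild solution with horizon radius $r_h$, the matrix $\RR$ is diagonal. In units of $r_h^5/r^7$, its eigenvalues $\kappa_A$ are $15$ on the $\tau r$ plane, $-\frac52$ on the twelve mixed planes, and $1$ on the fifteen planes tangent to $S^6$. The $X_A$ are then independent, with variances $2s\kappa_A$.

We have $16H=\rho_1^2-4e_2(x^2)$, where $e_2(x^2)$ is the sum of the squares of the $4\times4$ Pfaffians of $X$. Thus $16H$ contains each $X_A^4$ with coefficient $1$, each $X_A^2X_B^2$ with coefficient $\pm2$, and each closed loop $X_{ab}X_{bc}X_{cd}X_{da}$ with coefficient $\pm8$. By \eqref{eharm}, only contractions between the two factors of $H$ survive in $\la H^2\ra$. In units of $(2sr_h^5/r^7)^4$,
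\be
256\la H^2\ra=16\sum_A\kappa_A^4+8\Big(\sum_A\kappa_A^2\Big)^2+64\sum_{\rm loops}\kappa_{ab}\kappa_{bc}\kappa_{cd}\kappa_{da}.
\ee
Here $\sum\kappa_A^4=204435/4$ and $\sum\kappa_A^2=315$. The loops passing through neither, one or both of the directions $\tau$ and $r$ contribute $45$, $750$ and $15(\frac{375}2+\frac{625}{16})$ respectively. Hence $256\la H^2\ra=1879920$.

In the same units, $\la e_4(x^2)\ra=\la({\rm Pf}X)^2\ra$ is a sum over the 105 pairings of the eight directions. It equals $15\cdot15+90\cdot\frac{25}4=\frac{1575}2$. This term integrates to $\chi=2$, and both terms in \eqref{ed8} have the same radial dependence. Therefore
\be
\Cl=2\left(\frac{1879920}{256}\cdot\frac2{1575}-\frac14\right)=\frac{363}{20}.
\ee

Finally we consider the two six dimensional theories with sixteen supercharges. For the heterotic string on $T^4$ we have $n_1=24$ and $n_2=1$. In ten dimensional notation $W=(V+14)(V-2-\frac14\Sp)$, with $x_4=x_5=0$. By \eqref{eh}, both $P'$ and $|X|^2P$ are multiples of $\rho_1H$. Thus $\Cl=0$ for any neutral black hole.

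Type IIB on $K3$ has no vectors, 26 chiral two-forms and 105 scalars, while the heterotic theory has 81 scalars. The fermions of the two theories differ only in chirality. The characters therefore differ by $12W_2-24W_1+24$, which equals $12e_2(y)$ by \eqref{egf}. Eqs.~\eqref{ekey} and \eqref{eej} then give $\Cl=3\chi=6$. Inserting these values in \eqref{egen} completes table \ref{t1}.

\section{Comparison with known results}\label{scompare}

We know of no microscopic count with which \eqref{eten} can be compared at present. The ingredients can, however, be tested in four ways. None of these tests was used in the derivation.

\begin{enumerate}
\item {\it Four dimensions.} Apply \eqref{ekey} with $k=1$ to $W-\dim W$, and write $P'+\rho_1P/12=\alpha_1\rho_1^2+\alpha_2\rho_2$. From $\la H\ra=0$ we get $\la\rho_1^2\ra=2\la\rho_2\ra=4\la e_2(x^2)\ra$. Using $\chi=2$ and the value $\Cl=1/45$ for a scalar, we find $\Cl=\frac1{45}\dim W+8\alpha_1+4\alpha_2$. The results are
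\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|c|c|}\hline
field & $\dim W$ & $\alpha_1$ & $\alpha_2$ & $90\,\Cl$\\ \hline
vector & $2$ & $-1/12$ & $1/12$ & $-26$\\
Dirac fermion & $-4$ & $1/96$ & $1/48$ & $7$\\
gravitino & $-2$ & $-5/64$ & $-5/32$ & $-233/2$\\
graviton & $2$ & $1/6$ & $5/6$ & $424$\\ \hline
\end{tabular}
\end{center}
These are the four coefficients quoted in \cite{sen}.

\item {\it Calabi-Yau fivefolds.} On these manifolds the type IIA heat trace was shown in \cite{lmss} to equal the holomorphic Euler characteristic of the cotangent bundle, which is $-\chi/24$. This agrees with \eqref{ek0}.

\item {\it The world-sheet.} With the cut-off at the string length $\ell_s$, the local logarithm in $\ln Z$ is $\Cl\ln(a/\ell_s)$. The torus computation of \cite{sennew}, with the signs adopted there, gives a further term $\frac1{24}\chi\ln g_s$ in type IIA and $-\frac1{24}\chi\ln g_s$ in type IIB. Using \eqref{emain}, the sums are
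\be
\text{IIA}:\ \ -\frac{\chi}{24}\ln\frac{a}{g_s\ell_s},\qquad\qquad
\text{IIB}:\ \ \frac\chi6\ln\frac{a}{g_s^{1/4}\ell_s}.
\ee
The first scale is the radius of the M-theory circle, in agreement with \cite{lmss}. The second is the ten dimensional Planck length, so the type IIB term is invariant under S-duality. This happens only for the coefficient $1/6$.

\item {\it Duality of forms.} In even dimensions a $p$-form and its dual, of degree $\tilde p=D-2-p$, have different values of $\Cl$ \cite{duff}. Take $1\le p\le D/2-1$. In \eqref{egf} the terms with $j<D/2$ are symmetric under $p\leftrightarrow\tilde p$. The last term gives $W_{\tilde p}-W_p=\zeta_p\,e_{D/2}(y)$. Dualization therefore changes $\Cl$ by $\zeta_p\chi=2\zeta_p$. Since $\zeta_{\tilde p}=-\zeta_p$, the total in \eqref{egen} is unchanged. In odd dimensions $\Cl=0$ and $\zeta_{\tilde p}=\zeta_p$, so the total is again unchanged. For $p=1$ this equates a term coming from the change of ensemble with one coming from the zero modes of the dual field. A similar cancellation for extremal black holes in four dimensions was found in \cite{bgs}.
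\end{enumerate}

\appendix

\section{Ordering of the generators}\label{sa}

Here we derive \eqref{epart2}. Let $G_{AB}$ be a symmetric matrix of order $\eps^2$, and let $b_A$ be of order $\eps$. We want the trace of $\exp(\frac12G_{AB}J_AJ_B+b_AJ_A)$ up to order $\eps^{2k+2}$. At each order this is a polynomial in $G$, so it is enough to treat positive $G$.

Let $Y_A(\tau)$, for $0\le\tau\le1$, be Gaussian white noise with mean $b_A$ and covariance $G_{AB}\,\delta(\tau-\tau')$. We define it as the limit of its truncated Fourier series. Let $U$ solve $\dot U=Y_AJ_AU$ with $U(0)=1$. In the Dyson series for $U(1)$ only contractions between neighbouring factors survive, each with weight $\frac12$. The average of $U(1)$ is therefore $\exp(\frac12G_{AB}J_AJ_B+b_AJ_A)$.

We separate the constant mode by writing
\be
Y=X+\dot\eta,\qquad
\eta(\tau)=\sum_{l\ge1}\frac{\sqrt2}{2\pi l}\left(\alpha_l\cos2\pi l\tau+\tilde\alpha_l\sin2\pi l\tau\right).
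\ee
The variables $X$, $\alpha_l$ and $\tilde\alpha_l$ are independent, of order $\eps$, and have covariance $G$. The mean of $X$ is $b$, and the other means vanish.

The trace of $U(1)$ is invariant under periodic gauge transformations of $Y$. We use them to make $Y$ constant, as in the high frequency expansion for periodically driven systems \cite{floquet}. The transformation $e^{\eta}$ gives
\be
e^{-\eta}Ye^{\eta}-e^{-\eta}\p_\tau e^{\eta}
=X-[\eta,X]-\tfrac12[\eta,\dot\eta]+\tfrac12[\eta,[\eta,X]]+\tfrac13[\eta,[\eta,\dot\eta]]+O(\eps^4).
\ee
The oscillating terms of order $\eps^2$ are removed by a further transformation $e^\gamma$, where $\gamma$ is of order $\eps^2$ and integrates to zero over the period. At order $\eps^3$ this adds only $-[\gamma,X]$, which also integrates to zero. The oscillating terms of order $\eps^3$ are removed in the same way. Hence $U(1)$ is conjugate to the exponential of $X+X_2+X_3+O(\eps^4)$, where
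\be
X_2=-\frac12\int_0^1[\eta,\dot\eta]=-\sum_{l\ge1}\frac{[\alpha_l,\tilde\alpha_l]}{2\pi l},\qquad
X_3=\int_0^1\left(\frac12[\eta,[\eta,X]]+\frac13[\eta,[\eta,\dot\eta]]\right).
\ee
We denote the average over $\eta$ by a bar. Using $\sum_l(2\pi l)^{-2}=1/24$ we get
\be
\overline{X_2}=0,\qquad
\overline{X_{2A}X_{2B}}=\frac1{24}f_{ACD}f_{BEF}G_{CE}G_{DF},\qquad
\overline{X_3}=\frac1{24}G_{AB}[T_A,[T_B,X]].
\ee
Substituting into \eqref{echar} and averaging over $X$, we find that the required trace is
\be
\Big\la P+P'+\frac1{48}f_{ACD}f_{BEF}G_{CE}G_{DF}\,\p_A\p_BP+\frac1{24}G_{AB}[T_A,[T_B,X]]\cdot\p P\Big\ra+O(\eps^{2k+3}).
\ee
We now set $G=2s\RR$ and $b=\theta m$, and use the last identity in \eqref{eid1}. Multiplying by the scalar factor $e^{-\theta^2|\xi|^2/4s}$ gives \eqref{epart2}.

\section{Euler number from invariant forms}\label{sb}

Here we show that $\Cl[\EE_{11}]=\chi(\MM)$, where $\EE_{11}$ is defined in \eqref{ee11} and the trace runs over $\psi$ independent forms on the geometry \eqref{elift}. The argument is the variation formula of Ray and Singer \cite{rs}. Related results without the restriction to invariant forms are given in \cite{gilkey}. We take $\Delta$ to be the Hodge Laplacian, so that the metric need not be Ricci-flat.

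An invariant form can be written as $\omega+e^\sigma(d\psi+\AAA)\wedge\omega'$, with $\omega$ and $\omega'$ forms on $\MM$. On such pairs $\Delta$ is an operator of Laplace type on $\MM$. Its heat kernel coefficients are polynomials in the curvature of $\MM$, in $\nabla\sigma$, in $e^\sigma d\AAA$, and in their derivatives.

First let $\MM$ be closed. Let $\hat p$ be the form degree, and let Str be the trace over invariant forms weighted by $(-1)^{\hat p}$. The heat trace for $\EE_{11}$ is $-{\rm Str}(\hat p\,e^{-s\Delta})$. A variation of $\sigma$ leaves $d$ unchanged, and changes the inner product by a local operator $\alpha$, equal to $\pm\delta\sigma$ on the two components. Thus $\delta d^\dagger=[d^\dagger,\alpha]$ and $\delta\Delta=\{d,\delta d^\dagger\}$. Using $[\hat p,d]=d$ and the graded cyclicity of the trace,
\be
\delta\,{\rm Str}(\hat p\,e^{-s\Delta})=-s\,{\rm Str}\big(d\,[d^\dagger,\alpha]\,e^{-s\Delta}\big)
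=-s\,{\rm Str}(\alpha\Delta e^{-s\Delta})=s\frac{\p}{\p s}{\rm Str}(\alpha e^{-s\Delta}).
\ee
The last trace has an expansion in powers of $s$, so the right hand side has no term of order $s^0$. The integral of $K_0$ is therefore independent of $\sigma$.

Now integrate by parts locally to write $\delta K_0=F\,\delta\sigma+\nabla\cdot j$. Here $F$ and $j$ are local expressions with ten and nine derivatives respectively. Any small patch can be embedded in a closed manifold, so the previous result shows that $F$ vanishes identically.

On the black hole, the metric and $\sigma$ approach their asymptotic values as $r^{-7}$, and $d\AAA$ falls off as $r^{-8}$. We use variations $\delta\sigma$ that approach a constant at the same rate as $\sigma$. Then $j=O(r^{-16})$, whereas the area of the boundary grows as $r^8$. Hence $\Cl[\EE_{11}]$ is unchanged if we deform $\sigma$ to a constant, and it is independent of the value of that constant.

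For constant $\sigma$ it is a polynomial in $e^\sigma$, so we may evaluate it at $e^\sigma d\AAA=0$. The Laplacian on invariant $p$-forms then splits into the Laplacians on $p$-forms and $(p-1)$-forms of $\MM$. A $p$-form on $\MM$ acquires the total weight $(-1)^{p-1}p+(-1)^p(p+1)=(-1)^p$. So $K_0$ is the Euler density of $\MM$, and its integral is $\chi(\MM)$.

\end{document}
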